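# The storage capacity and index coding rate of every planar graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazumdar, McGregor and Vorotnikova showed that, on planar graphs, fractional clique covering approximates the storage capacity within a factor 3/2 and the index coding rate within a factor 2. We prove that it is exactly optimal for both problems on every planar graph, against all codes over all alphabets. Both quantities are therefore computable in polynomial time. The result extends to unequal symbol sizes, and it settles their open question on outerplanar graphs.

## 1. Introduction

Let $G=(V,E)$ be a simple undirected graph on $n$ vertices. Write $N(v)$ for the neighbourhood of $v$, and $N[v]=N(v)\cup\{v\}$. Let $(R_v)_{v\in V}$ be random variables on an alphabet of size $q$, with entropy measured in base $q$.

- $\mathrm{Cap}_q(G)$ is the maximum of $H(R_V)$ subject to $H(R_v\mid R_{N(v)})=0$ for all $v$. The *storage capacity* is $\mathrm{Cap}(G)=\sup_q \mathrm{Cap}_q(G)$.
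- For independent uniform $R_v$, $\mathrm{Ind}_q(G)$ is the minimum of $H(M)$ over messages $M$ with $H(R_v\mid M,R_{N(v)})=0$ for all $v$. The *index coding rate* is $\mathrm{Ind}(G)=\inf_q\mathrm{Ind}_q(G)$.

For a vertex weighting $\pi$ write $\pi(S)=\sum_{v\in S}\pi(v)$. For $\ell:V\to\mathbb R_{\ge0}$, the weighted fractional clique cover number is
$$
\mathrm{FCC}(G,\ell)=\min_{t\ge0}\Big\{\sum_K t_K:\ \sum_{K\ni v}t_K\ge \ell(v)\ \ \forall v\Big\}
=\max_{\pi\ge0}\Big\{\sum_v\pi(v)\ell(v):\ \pi(K)\le1\ \ \forall K\Big\},
$$
where $K$ ranges over cliques. Put $\mathrm{FCC}(G)=\mathrm{FCC}(G,\mathbf 1)$. The fractional clique packing number of [1] is $\mathrm{CP}(G)=n-\mathrm{FCC}(G)$. It is standard that $\mathrm{Cap}\ge\mathrm{CP}$ and $\mathrm{Ind}\le\mathrm{FCC}$.

### Previous results

Arbabjolfaei and Kim [2] gave a 4-approximation of $\mathrm{Ind}$ on planar graphs. To our knowledge, the best subsequent bounds are those of Mazumdar, McGregor and Vorotnikova [1] and of Agarwal, Flodin and Mazumdar [3].

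| Class | Bound on $\mathrm{Cap}/\mathrm{CP}$ | Bound on $\mathrm{FCC}/\mathrm{Ind}$ |
|---|---|---|
| Planar [1] | 3/2 | 2 |
| Triangle-free planar [1] | 4/3 | 3/2 |
| 3-colourable, including outerplanar [3] | 4/3 | 3/2 |
| **Planar (this paper)** | **1** | **1** |

The paper [1] also gives an approximation scheme for $\mathrm{Ind}_q$ with $q$ fixed, and asks for the storage capacity of outerplanar graphs. For scalar linear codes, exact algorithms are known on outerplanar graphs [4] and graphs of bounded treewidth [5]. These results do not determine $\mathrm{Cap}$ or $\mathrm{Ind}$.

The equality $\mathrm{Cap}=\mathrm{CP}$ was known for perfect graphs, cycles, complements of cycles and some other special families [1, 6, 7]. Christofides and Markström [7] conjectured it for all graphs, in the language of guessing games. It is false in general [8], even for triangle-free graphs [9].

### New results

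**Theorem 1.** For every planar graph $G$,
$$\mathrm{Cap}(G)=n-\mathrm{FCC}(G),\qquad \mathrm{Ind}(G)=\mathrm{FCC}(G).$$
Both values are attained by binary vector linear codes and are computable in polynomial time. More generally:

1. every storage code with $H(R_v)\le\ell(v)$ has $H(R_V)\le \ell(V)-\mathrm{FCC}(G,\ell)$;
2. every index code for independent messages of entropies $\ell(v)$ has $H(M)\ge\mathrm{FCC}(G,\ell)$.

For rational $\ell$, both bounds are attained after scaling $\ell$ by a suitable integer.

A *polymatroid* is a monotone submodular set function $g$ with $g(\emptyset)=0$. We write unions by juxtaposition and put $g(S\mid U)=g(SU)-g(U)$. Theorem 1 follows from this inequality.

**Theorem 2.** Let $G$ be planar, and let $\pi\ge0$ satisfy $\pi(K)\le1$ for every clique $K$. Then every polymatroid $g$ on $V$ satisfies
$$\sum_{v\in V}\pi(v)\,g\big(v\mid V\setminus N[v]\big)\le g(V).\tag{1}$$

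Section 3 turns a polymatroid into a measure on the plane, which proves (1) for intersection graphs of axis-parallel rectangles. Not every planar graph is such a graph; the octahedron is not. We therefore split along triangles (Section 4) and represent each piece by rectangles, except for one edge and some smaller pieces handled by induction (Section 5). We then show that the loss at the missing edge is recovered elsewhere (Section 6).

Polymatroid bounds for index coding appear in [6, 10]. Our measure is an analogue of the relative position of two flags of subspaces. The rectangle construction adapts ideas from the theory of rectangular duals, in particular Thomassen [11] and the canonical orderings of Kant and He [12]. We prove the version we need.

## 2. Theorem 2 implies Theorem 1

Suppose $H(R_v)\le\ell(v)$ and $H(R_v\mid M,R_{N(v)})=0$ for all $v$. Define
$$g(S)=\ell(S)-H(R_S\mid M,R_{V\setminus S}).$$
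For $v\notin S$ we have $g(v\mid S)=\ell(v)-H(R_v\mid M,R_{V\setminus(S\cup\{v\})})$. This is nonnegative and nonincreasing in $S$, so $g$ is a polymatroid. Also $g(v\mid V\setminus N[v])=\ell(v)$. Maximizing (1) over $\pi$ gives
$$\mathrm{FCC}(G,\ell)\le \ell(V)-H(R_V\mid M).$$
Taking $M$ constant gives statement 1. For independent messages of entropies $\ell(v)$, the right side is $H(R_V)-H(R_V\mid M)\le H(M)$, which gives statement 2.

Achievability is the usual scheme. Take a rational optimal cover $t$. By moving weight to subcliques, assume that all its constraints are equalities, and scale it to be integral. For each clique $K$, give every $v\in K$ a block of $t_K$ bits. For storage, require the blocks belonging to $K$ to have XOR zero. For index coding, broadcast their XOR.

Cliques in a planar graph have at most four vertices, so the linear program has polynomial size. ∎

## 3. A measure from two orderings

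For a polymatroid $g$ put $I(S;T\mid U)=g(S\mid U)-g(S\mid TU)$. This is nonnegative, symmetric in $S,T$, and nondecreasing in $S$ and $T$. It obeys the chain rule
$$I(SS';T\mid U)=I(S;T\mid U)+I(S';T\mid SU).$$
In particular,
$$I(S;T\mid U)=g(D\mid U)+I(S;T\mid UD)\qquad\text{if }D\subseteq S\cap T,\tag{2}$$
$$I(S;T\mid U)\ge I(S;T\mid UD)\qquad\text{if }D\subseteq S\cup U.\tag{3}$$

Give each element of the ground set $\Omega$ a position in $\mathbb R^2$. Let $X_s$ be the set of elements with first coordinate at most $s$, and $X_{s-}$ the set with first coordinate less than $s$. Define $Y_t$ and $Y_{t-}$ likewise using the second coordinate.

**Lemma 3.** There is a finitely supported nonnegative measure $\mu$ on $\mathbb R^2$, of total mass $g(\Omega)$, such that for all intervals $J,J'$,
$$\mu(J\times J')=I(X^+;Y^+\mid X^-Y^-).\tag{4}$$
Here $X^-$ consists of the elements whose first coordinate precedes $J$, and $X^+$ of those whose first coordinate precedes or belongs to $J$. The sets $Y^\pm$ are defined likewise from $J'$.

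*Proof.* Give the point $(s,t)$ mass $I(X_s;Y_t\mid X_{s-}Y_{t-})\ge0$. This mass equals
$$g(X_sY_{t-})+g(X_{s-}Y_t)-g(X_sY_t)-g(X_{s-}Y_{t-}).$$
Summing over $J\times J'$ telescopes to (4). The total mass is $I(\Omega;\Omega\mid\emptyset)=g(\Omega)$. ∎

**Corollary 4.** Inequality (1) holds for every intersection graph of closed axis-parallel rectangles, planar or not.

*Proof.* Place each vertex $v$ at the upper right corner of its rectangle $Q_v$. For the box $Q_v$ we have $v\in X^+\cap Y^+$, while $X^-Y^-$ avoids $N[v]$. By (2), $\mu(Q_v)\ge g(v\mid V\setminus N[v])$. The rectangles containing any given point form a clique, so $\sum_v\pi(v)\mu(Q_v)\le g(V)$. ∎

## 4. Reduction to a rooted inequality

Triangulations are simple plane graphs in which every face is a triangle. A triangle is *separating* if it has vertices on both sides.

Let $\Delta$ be a triangulation with outer vertices $a,o,e$, called *roots*, and a nonempty set $\Omega$ of inner vertices. For a polymatroid $g$ on $\Omega$, define the *demands*
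$$r_z=g(z\mid\Omega\setminus N[z])\quad(z\in\Omega),\qquad r_z=g(\Omega\mid\Omega\setminus N(z))\quad(z\in\{a,o,e\}).$$
Call a clique *safe* if it contains neither $\{o,a\}$ nor $\{o,e\}$.

**Proposition 5.** Suppose $\Delta$ has no separating triangle. Let $\pi:V(\Delta)\to\mathbb R_{\ge0}$, and assume one of the following.

- **(i)** Every clique $K$ has $\pi(K)\le1$.
- **(ii)** Every safe clique $K$ has $\pi(K)\le1$, the root $o$ has exactly two inner neighbours, and each such neighbour $z$ satisfies $g(z\mid\Omega\setminus z)=0$.

Then $\sum_{z\in V(\Delta)}\pi(z)r_z\le g(\Omega)$.

Alternative (ii) is needed only for the induction in Section 6.

*Proof of Theorem 2 from Proposition 5.* Every planar graph is an induced subgraph of a triangulation. To see this, extend it to a triangulation, subdivide the added edges, and insert in each face a vertex adjacent to its whole boundary. Extend $\pi$ by zero and $g$ by $S\mapsto g(S\cap V)$. We may thus assume that $G$ is a triangulation.

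We use induction on $|V|$. For a triangle, (1) is immediate. Otherwise choose a triangle $K$ whose set $\Omega$ of interior vertices is nonempty and minimal. Then $G[K\cup\Omega]$ has no separating triangle. Apply Proposition 5(i) to it, with $g$ restricted to $\Omega$. Apply the induction hypothesis to the triangulation $G-\Omega$, with the polymatroid $g(\,\cdot\mid\Omega)$. The two right sides add to $g(V)$.

Fix $v$ and put $U=V\setminus N[v]$. If $v\notin K$, the term for $v$ in the relevant inequality is at least $\pi(v)g(v\mid U)$. If $v\in K$, its two terms suffice together, because
$$g(v\mid U)\le g(v\mid U\Omega)+g(\Omega\mid U)\le g(v\mid U\Omega)+g(\Omega\mid\Omega\setminus N(v)).$$
Adding the two inequalities proves (1). ∎

## 5. A staircase representation

In this section $\Delta$ has at least five vertices and no separating triangle. Every triangle is then a face, and the neighbours of each vertex form an induced cycle of length at least four. Let $w$ be the unique inner common neighbour of $a$ and $e$.

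The next lemma represents certain neighbours $v_1,\dots,v_m$ of $w$ by horizontal strips that get shorter going upwards. A rectangle $Q_{c_i}$ sits in each concave corner of this staircase.

**Lemma 6.** For some $m\ge2$ there exist

- a partition $V(\Delta)=\{w\}\cup\{v_1,\dots,v_m\}\cup D_1\cup\dots\cup D_{m-1}\cup O$, where $a,o,e\in O$ and the $D_i$ may be empty;
- vertices $c_0=e,c_1,\dots,c_{m-1},c_m=a$ of $O$;
- numbers $x_1>\dots>x_{m+1}>0$ and $0=y_0<\dots<y_m$;
- closed axis-parallel rectangles $Q_z$ $(z\in O)$ with nonempty interior,

such that the following hold, with $Q_{v_i}=[0,x_i]\times[y_{i-1},y_i]$.

**(S1)** Each $v_i$ is adjacent to $w$, and the only neighbours of $w$ in $O$ are $a,e$. The set $D_i$ consists of the vertices inside the 4-cycle $w\,v_i\,c_i\,v_{i+1}$. If $D_i=\emptyset$, then $v_iv_{i+1}$ is an edge; otherwise this 4-cycle is chordless. There are no other edges among the $v_i$.

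**(S2)** Distinct vertices $z\in O$ and $z'\in O\cup\{v_1,\dots,v_m\}$ are adjacent if and only if $Q_z\cap Q_{z'}\ne\emptyset$.

**(S3)** Each $Q_z$ with $z\in O$ lies in $\{x\ge x_{m+1}\}$ and avoids all the sets $\{x<x_i,\ y<y_i\}$, $1\le i\le m$.

**(S4)** For $0\le i\le m$, the lower left corner of $Q_{c_i}$ is $k_i=(x_{i+1},y_i)$. For $1\le i<m$, no other $Q_z$ with $z\in O$ contains $k_i$.

**(S5)** The rectangles of the roots are quadrants, unbounded upwards and to the right. The other $Q_z$ with $z\in O$ are bounded and lie in $\{y\ge y_1\}$.

*Proof.* We shrink a cycle $C=u_1\dots u_t$ with $u_t=u_0=w$. Let $O$ be the set of vertices outside $C$. Throughout, every edge drawn outside $C$ has an end in $O$, every vertex of $O$ has a neighbour in $O$, and $N(w)\cap O=\{a,e\}$.

Let $f_j\in O$ be the third vertex of the face outside $C$ on the edge $u_ju_{j+1}$. We always have $f_0=e$ and $f_{t-1}=a$. For $1\le j<t$, call $u_j$ *exposed* if $f_{j-1}\ne f_j$. Otherwise $f_j$ is its only neighbour in $O$.

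We maintain rectangles for the vertices of $O\cup C$ with these invariants.

- **(I1)** The rectangle of $u_j$ is a strip $[0,\xi_j]\times[\eta_{j-1},\eta_j]$, where $0=\eta_0<\dots<\eta_t$ and $3=\xi_1\ge\dots\ge\xi_t=1$. If $u_j$ is exposed, then $\xi_j>\xi_{j+1}$.
- **(I2)** Apart from the pair $\{e,w\}$, distinct $z\in O$ and $z'\in O\cup C$ are adjacent exactly when their rectangles meet.
- **(I3)** No rectangle of $O$ meets any of the sets $\{x<\xi_j,\ y<\eta_j\}$.

For $1\le j<t$, the rectangle $Q_{f_j}$ meets the strips of both $u_j$ and $u_{j+1}$. By (I3),

$(*)$ its left side lies on $x=\xi_{j+1}$, and if $\xi_j>\xi_{j+1}$ its lower left corner is $(\xi_{j+1},\eta_j)$.

The left side of $Q_{f_0}=Q_e$ will lie on $x=\xi_1$. It follows that $\xi_j=\xi_{j+1}$ whenever $u_j$ is not exposed.

**Start.** Let $O=\{a,o,e\}$. List the inner neighbours of the roots, other than $w$, in order: $u_1,\dots,u_k$ for $e$, then $u_k,\dots,u_l$ for $o$, then $u_l,\dots,u_{t-1}$ for $a$. Here $1\le k<l<t$. Together with $w$ they form a cycle, because any two roots have exactly one inner common neighbour.

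Set $\eta_j=j$. Let $\xi_j$ be $3$ for $j\le k$, be $2$ for $k<j\le l$, and be $1$ for $j>l$. Put
$$Q_e=[3,\infty)\times[0,\infty),\quad Q_o=[2,\infty)\times[k,\infty),\quad Q_a=[1,\infty)\times[l,\infty).$$
The invariants hold.

**A move.** Suppose $v=u_j$ is exposed, is not adjacent to $w$, and is incident with no chord of $C$. Then $1<j<t-1$. Let $z_1,\dots,z_b$, with $b\ge0$, be its neighbours strictly inside $C$, in order from $u_{j-1}$ to $u_{j+1}$. Replace $v$ on $C$ by these vertices, so that $v$ joins $O$.

For a number $s$ chosen below, set $Q_v=[s,\xi_j]\times[\eta_{j-1},\eta_j]$. Cut the rest of its old strip into $b+1$ horizontal strips of width $s$. Give the lowest $b$ to $z_1,\dots,z_b$. The top one is treated as follows.

*Case A: $\xi_{j+1}>\xi_{j+2}$.* Take $s=\xi_{j+1}$ and add the top strip to that of $u_{j+1}$. By (I3), old rectangles of $O$ meet the old strip of $v$ only on its right side, or on its top side at abscissas at least $s$. So they keep their contacts with $v$ and gain no others.

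*Case B: $\xi_{j+1}=\xi_{j+2}$.* Now $u_{j+1}$ is not exposed. Its only old neighbour in $O$ is $c=f_j$, which is also adjacent to $u_{j+2}$. By $(*)$, $Q_c$ has lower left corner $(\xi_{j+1},\eta_j)$. Any other old rectangle of $O$ meeting the strip of $v$ has its left side strictly to the right of $\xi_{j+1}$. Otherwise, by (I3), it would contain that corner and meet the strip of $u_{j+1}$.

Choose $s>\xi_{j+1}$ smaller than $\xi_j$, than the abscissas of all these left sides, and than the abscissa of the right side of $Q_c$. Add the old strip of $u_{j+1}$ to that of $u_{j+2}$, and give $u_{j+1}$ the new top strip instead. Again each old rectangle of $O$ has exactly its previous contacts.

In both cases the new $Q_v$ meets exactly the strips of $u_{j-1},z_1,\dots,z_b,u_{j+1}$. Thus (I2) persists. The $z_i$ are not exposed, and each of $u_{j-1},u_{j+1}$ is now strictly wider than its successor, so (I1) persists. Finally, the region forbidden by (I3) has only shrunk, and it avoids the new $Q_v$.

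**Termination.** Make moves until none is possible. We claim that every exposed vertex is then adjacent to $w$.

It suffices to exclude a chord $u_iu_j$ with $1\le i<j<t$. Take one with $j-i$ minimal. By planarity, the vertices strictly between $u_i$ and $u_j$ have no chords and are not adjacent to $w$. Since no move is possible, none of them is exposed. Hence $u_i,\dots,u_j$ are consecutive neighbours of $f_i$, and they form a cycle. As the neighbourhood of $f_i$ is an induced cycle, they are all of its neighbours. But $f_i$ has a neighbour in $O$, a contradiction.

Since $f_0\ne f_{t-1}$, exposed vertices exist. The first is adjacent to $e$ and $w$, so it is $u_1$. Similarly the last is $u_{t-1}$. Let $v_i=u_{j_i}$, $1\le i\le m$, be the exposed vertices in order. Put
$$x_i=\xi_{j_i},\qquad y_i=\eta_{j_i},\qquad c_i=f_{j_i},\qquad x_{m+1}=1.$$
The vertices of $C$ strictly between $v_i$ and $v_{i+1}$ have strips of width $x_{i+1}$, and $c_i$ is their only neighbour in $O$. Merge these strips into that of $v_{i+1}$.

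This gives (S2) and (S3). Property (S5) holds because the strip of $u_1$ never changes. The corner positions in (S4) follow from $(*)$, and show that the $c_i$ are distinct. For $1\le i<m$, a vertex of $O$ whose rectangle contains $k_i$ is adjacent to both $u_{j_i}$ and $u_{j_i+1}$, so it is $c_i$.

The edges $wv_i$ divide the remaining vertices into the sets $D_i$ of (S1). If $D_i=\emptyset$, then $v_i,v_{i+1}$ are consecutive on $C$. If $D_i\neq\emptyset$, then $v_iv_{i+1}$ is not an edge, since otherwise $wv_iv_{i+1}$ or $c_iv_iv_{i+1}$ would be separating. Also $wc_i$ is not an edge, as $c_i\ne a,e$. There are no further edges among the $v_i$, because $N(w)$ induces a cycle. ∎

## 6. Proof of Proposition 5

We use induction on $|\Omega|$, for both alternatives at once. If $|\Omega|=1$, then $\Delta=K_4$, alternative (i) holds, and each demand equals $g(\Omega)$. The claim follows. Otherwise apply Lemma 6.

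### 6.1 Notation

Write $s_+=\max(s,0)$, and put
$$\lambda=1-\pi(w),\qquad p=\pi(e),\qquad \pi_i=\pi(v_i),\qquad \kappa_i=(\pi(c_i)-\pi(w))_+\quad(1\le i<m).$$
Thus $\lambda-\kappa_i=1-\max(\pi(w),\pi(c_i))$. The constraints on safe cliques give
$$\lambda-\kappa_i\ge\max(\pi_i,\pi_{i+1}),\qquad \lambda-\kappa_i\ge\pi_i+\pi_{i+1}\ \text{ if }D_i=\emptyset,\tag{5}$$
$$\lambda\ge p+\pi(a),\qquad \lambda\ge p+\pi_1,\qquad\lambda\ge\pi_m+\pi(a).\tag{6}$$

Choose $\varepsilon>0$ smaller than every positive difference between finite coordinates of sides of the rectangles in Lemma 6. Position the inner vertices as follows:

- a vertex that has a rectangle goes at its upper right corner;
- $w$ goes at $(0,y_m)$;
- all vertices of $D_i$ go at $(x_{i+1}-\varepsilon,\ y_i+\varepsilon)$.

Let $\mu$ be the measure of Lemma 3, and set $D_m=\emptyset$. Note that
$$Y_{y_1-}=\emptyset,\qquad Y_{y_i+\varepsilon}=Y_{y_i}\cup D_i,\qquad X_{x_{m+1}-}=\{w\}.$$

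Define $\varphi(s,t)=g\big(w\mid (X_s\setminus w)\,Y_t\big)$, also for arguments $s-$ and $t-$. It is nonincreasing in each argument. Put
$$\begin{aligned}
A_i&=\varphi(x_i-,y_i-),& B_i&=\varphi(x_{i+1}-,y_i-),& C_i&=\varphi(x_{i+1}-,y_i),\\
E_i&=\varphi(x_i,y_i),& B_i'&=\varphi(x_{i+1},y_i-),& C_i'&=\varphi(x_{i+1},y_i).
\end{aligned}$$
Then $E_m=0$, and for $i<m$,
$$B_i\ge B_i'\ge\max(A_i,C_i'),\qquad B_i\ge C_i\ge\max(A_{i+1},C_i'),\qquad C_i'\ge\max(E_i,E_{i+1}).\tag{7}$$

Let $\mu^\circ$ be the measure obtained by moving $w$ horizontally, far to the right. Consider a box within the original range of coordinates, with sets $X^\pm=X_{s^\pm}$ and $Y^\pm=Y_{t^\pm}$. Expanding (4) gives
$$\mu(\text{box})=\mu^\circ(\text{box})+\big[\varphi(s^+,t^-)-\varphi(s^+,t^+)\big]-\big[\varphi(s^-,t^-)-\varphi(s^-,t^+)\big].\tag{8}$$
The last bracket is omitted when the $x$-range of the box starts at and includes $0$.

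Define the boxes
$$\Pi_i=[0,x_{i+1})\times[y_i,y_i+\varepsilon]\quad(1\le i\le m),\qquad
\Sigma_i=[0,x_i)\times(y_{i-1}+\varepsilon,y_i)\quad(2\le i\le m).$$
They are pairwise disjoint, and by (S3) they avoid every $Q_z$ with $z\in O$. From (8) and $\mu^\circ\ge0$ we get $\mu(\Pi_m)\ge A_m$ and, for $1\le i<m$,
$$\mu(\Sigma_{i+1})\ge C_i-A_{i+1},\qquad \mu(\Pi_i)\ge B_i-C_i,\qquad \mu(k_i)\ge(B_i'-C_i')-(B_i-C_i).\tag{9}$$

### 6.2 Applying induction inside the 4-cycles

**Lemma 7.** Suppose $D=D_i\ne\emptyset$. Put $L=X_{x_{i+1}-}\setminus D$, $T=Y_{y_i}$ and $P=Y_{y_i-}$. Write $D^z=D\setminus N(z)$. Then
$$\mu(\Pi_i)\ge\sum_{z\in D\cup\{w,v_i,v_{i+1},c_i\}}\pi(z)\rho_z+(\lambda-\pi_i)(B_i-C_i),$$
where $\rho_d=r_d$ for $d\in D$, and
$$\begin{aligned}
\rho_w&=I(L;TD\mid PD^{w}),&\qquad \rho_{v_{i+1}}&=g(D\mid TD^{v_{i+1}}),\\
\rho_{v_i}&=I(LD;T\mid PD^{v_i}),& \rho_{c_i}&=g(D\mid PLD^{c_i}).
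\end{aligned}$$

*Proof.* Take the chordless cycle $wv_ic_iv_{i+1}$ with its interior, and add an outside vertex $o'$ adjacent to its four vertices. This is a triangulation $\Delta'$ without separating triangles. Redraw it with roots $v_{i+1},o',c_i$, where $o'$ plays the role of $o$. Its inner vertex set $\Omega'=D\cup\{w,v_i\}$ is smaller than $\Omega$, since it omits $v_{i+1}$.

Give $o'$ weight $\lambda-\pi_i\ge0$ and keep the other weights. A safe clique of $\Delta'$ is either a safe clique of $\Delta$ or a subset of $\{o',w,v_i\}$. So it has weight at most $1$.

For $S\subseteq\Omega'$, obtain $\widehat S$ by replacing $w$ with $L$ and $v_i$ with $T$. Then $h(S)=g(\widehat S\mid P)$ is a polymatroid. Define
$$h'(S)=h(S)-\sum_{z\in S\cap\{w,v_i\}}h(z\mid\Omega'\setminus z).$$
This is again a polymatroid, since we subtracted from each of $w,v_i$ its smallest marginal value. Moreover $h'(z\mid\Omega'\setminus z)=0$ for $z=w,v_i$. Thus alternative (ii) holds for $(\Delta',h')$, and the induction hypothesis applies.

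The total rank is
$$h'(\Omega')=h(\Omega'\setminus w)+h(\Omega'\setminus v_i)-h(\Omega')=I(LD;TD\mid P)=\mu(\Pi_i).$$
The demands of $w$ and $v_{i+1}$ are
$$h(w\mid D^w)-h(w\mid v_iD)=\rho_w,\qquad h(v_iD)-h(v_iD^{v_{i+1}})=\rho_{v_{i+1}}.$$
Symmetrically, those of $v_i$ and $c_i$ are $\rho_{v_i}$ and $\rho_{c_i}$. By (2), the demand of $o'$ is
$$h'(\Omega')-h(D)=I(L;T\mid PD)\ge I\big(w;T\mid PD\,(L\setminus w)\big)=B_i-C_i.$$
Finally, the sets $P$, $L\setminus w$ and $T\setminus v_i$ avoid $D$ and the 4-cycle. So they contain no neighbour of any $d\in D$, and the demand of $d$ is at least $r_d$. ∎

### 6.3 Distributing the mass

We partition the plane. In each part we assign *credits* to vertices so that the mass of the part is at least the $\pi$-weighted sum of its credits, plus a *slack*. The stated slacks follow from (5), (6), (9) and Lemma 7.

**(a) The box $\Sigma_{i+1}$, for $1\le i<m$.** Credit its mass to each of $w,v_{i+1}$. The slack is $(\lambda-\pi_{i+1})(C_i-A_{i+1})$.

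**(b) The box $\Pi_m$.** Credit its mass to each of $w,v_m,a$. The slack is $(\lambda-\pi_m-\pi(a))A_m$.

**(c) The set $\Pi_i\cup\{k_i\}$, for $1\le i<m$ with $D_i=\emptyset$.** Credit $\mu(\Pi_i)$ to each of $w,v_i,v_{i+1}$, and $\mu(k_i)$ to each of $c_i,v_i,v_{i+1}$. The remainder is at least
$$(\lambda-\pi_i-\pi_{i+1})\mu(\Pi_i)+(\lambda-\pi_i-\pi_{i+1}-\kappa_i)\mu(k_i).$$
This gives slack $\kappa_i(B_i-C_i)+(\lambda-\pi_i-\pi_{i+1}-\kappa_i)(B_i'-C_i')$.

**(d) The set $\Pi_i\cup\{k_i\}$, for $D_i\ne\emptyset$.** Assign the credits $\rho_z$ of Lemma 7. Credit $\mu(k_i)$ to each of $c_i,v_i$, which leaves at least $(\lambda-\pi_i-\kappa_i)\mu(k_i)$. This gives slack $\kappa_i(B_i-C_i)+(\lambda-\pi_i-\kappa_i)(B_i'-C_i')$.

**(e) Any other point.** Credit its mass to every vertex whose rectangle contains it. The slack is zero.

To justify (e), note that such a point lies in at most one $Q_{v_i}$. By (S2), the credited vertices form a clique, which suffices under (i). Under (ii), an unsafe clique can occur only in the quadrants $Q_o\cap Q_a$ and $Q_o\cap Q_e$. By (4), such a quadrant has mass $g(S\mid\Omega\setminus S)$, where $S$ is the set of vertices positioned in it. By (S2) and (S3), $S$ contains at most the inner common neighbour of the two roots. So the mass is zero by (ii).

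### 6.4 Comparing credits with demands

Let $\operatorname{cr}(z)$ be the total credit of $z$. Each $d\in D_i$ has $\operatorname{cr}(d)=r_d$.

**The vertex $w$.** Let $D^*=\bigcup_iD_i\setminus N(w)$. The boxes $\Pi_1,\Sigma_2,\Pi_2,\dots,\Sigma_m,\Pi_m$ have consecutive $y$-ranges covering $[y_1,y_m+\varepsilon]$. For each of them, $X^-=\emptyset$, $w\in X^+$ and $D^*\subseteq X^+\cup Y^-$. By (3), its credit to $w$ is at least
$$I(w;Y^+\mid Y^-D^*)=g(w\mid Y^-D^*)-g(w\mid Y^+D^*).$$
This also holds in case (d), since there $w\in L$ and $D^*\setminus D\subseteq L\cup P$. Telescoping gives $\operatorname{cr}(w)\ge g(w\mid D^*)\ge r_w$.

**The vertices $v_i$.** Put $X=X_{x_i}$ and $D'=D_i\setminus N(v_i)$, and let
$$Z=\begin{cases}\emptyset,& i=1,\\ Y_{y_{i-1}-},& i>1,\ D_{i-1}=\emptyset,\\ Y_{y_{i-1}}\cup(D_{i-1}\setminus N(v_i)),& i>1,\ D_{i-1}\ne\emptyset.\end{cases}$$
The set $ZD'$ avoids $N[v_i]$. Indeed, for $i>1$, every inner neighbour of $v_i$ other than $v_{i-1}$ is positioned strictly above height $y_{i-1}$, by (S1)–(S3). Also $v_{i-1}$ is a neighbour only if $D_{i-1}=\emptyset$.

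The credit from the part of $Q_{v_i}$ below height $y_i$ is at least $I(X;Y_{y_i-}\mid Z)$. If $i=1$ or $D_{i-1}=\emptyset$, this is (4). Otherwise that credit includes
$$g(D_{i-1}\mid Z)+I(X;Y_{y_i-}\mid ZD_{i-1}),$$
coming from Lemma 7 and from the part above height $y_{i-1}+\varepsilon$. Now use (2).

The credit from $\Pi_i$ and the rest of the top side of $Q_{v_i}$ is $I(X;Y_{y_i}\mid Y_{y_i-}D')$. If $D_i=\emptyset$, this is again (4). Otherwise, in the notation of Lemma 7, it is the chain-rule sum $\rho_{v_i}+I(X;T\mid PLD)$.

Since $D'\subseteq X\setminus w$, equations (2), (3) and the chain rule give
$$\begin{aligned}
\operatorname{cr}(v_i)&\ge I(X;Y_{y_i}\mid ZD')\\
&=I(X\setminus w;Y_{y_i}\mid ZD')+I\big(w;Y_{y_i}\mid (X\setminus w)Z\big)\\
&\ge r_{v_i}+g\big(w\mid(X\setminus w)Z\big)-E_i .
\end{aligned}$$
Hence $\operatorname{cr}(v_1)\ge r_{v_1}$, and for $1\le i<m$,
$$\operatorname{cr}(v_{i+1})-r_{v_{i+1}}\ge\begin{cases}B_i'-E_{i+1},&D_i=\emptyset,\\ C_i'-E_{i+1},&D_i\ne\emptyset.\end{cases}\tag{10}$$

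**The vertices of $O$.** Let $(s,t)$ be the lower left corner of $Q_z$, and put $U_z=X_{s-}Y_{t-}$. By (S1) and (S2), $U_z$ avoids $N[z]$, with two exceptions: it contains $w$ when $z\in\{a,e\}$, and it contains $D_i$ when $z=c_i$, $1\le i<m$.

Write $\hat z=\Omega$ for a root and $\hat z=\{z\}$ otherwise. By (S3) and (S4), $z$ is credited with all of
$$\mu(Q_z)\ge g(\hat z\mid U_z).\tag{11}$$
Outside the exceptional cases, this is at least $r_z$.

If $z=c_i$ with $D_i\neq\emptyset$, its additional credit $\rho_{c_i}$ equals $g(U_z\mid U_z\setminus N(z))$. If $z=a$, its additional credit $\mu(\Pi_m)=g(w\mid Y_{y_m-})$ equals the same expression. In both cases
$$\operatorname{cr}(z)\ge g(\hat z\mid U_z)+g(U_z\mid U_z\setminus N(z))\ge g(\hat z\mid U_z\setminus N(z))\ge r_z.$$
Thus only $e$ can fall short. For it,
$$\operatorname{cr}(e)=g(\Omega\mid U_e)=g(\Omega\mid U_e\setminus w)-A_1\ge r_e-A_1.$$

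For $1\le i<m$ put $\sigma_i=\operatorname{cr}(c_i)-r_{c_i}\ge0$. Call $i$ *small* if $Q_{c_i}\subseteq\{x<x_i,\ y<y_{i+1}\}$. For small $i$, equation (8) and the monotonicity of $\varphi$ give
$$\mu(Q_{c_i})\ge\mu^\circ(Q_{c_i})+(A_i-C_i')-(B_i-A_{i+1}).$$
Moreover $\mu^\circ(Q_{c_i})\ge g(c_i\mid U_{c_i}\setminus w)\ge g(c_i\mid U_{c_i})$. Using this in place of (11) yields
$$\sigma_i+B_i-A_{i+1}\ge A_i-C_i'\qquad\text{for small }i.\tag{12}$$

**Summary.** Add the slacks in (a)–(d) and the weighted surpluses. Using (10), we obtain
$$g(\Omega)-\sum_z\pi(z)r_z\ \ge\ S_1+\dots+S_m-pA_1,\tag{13}$$
where $S_m=(\lambda-\pi_m-\pi(a))A_m$ and, for $i<m$,
$$\begin{aligned}
S_i={}&(\lambda-\pi_{i+1})(C_i-A_{i+1})+\pi_{i+1}(C_i'-E_{i+1})\\
&+\kappa_i(B_i-C_i)+(\lambda-\pi_i-\kappa_i)(B_i'-C_i')+\pi(c_i)\sigma_i .
\end{aligned}$$
The same formula covers cases (c) and (d), because the smaller slack in (c) is offset by the larger surplus in (10).

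### 6.5 The slack covers the shortfall

It remains to show that $S_1+\dots+S_m\ge pA_1$. Define $\tau_m=\min(p,\lambda-\pi_m-\pi(a))$. For $i=m-1,\dots,1$, define
$$\delta_i=(\kappa_i-\tau_{i+1})_+,\qquad
\tau_i=\begin{cases}\min(p,\lambda-\pi_i),& i\text{ small},\\ \min(p,\lambda-\pi_i-\delta_i),&\text{otherwise.}\end{cases}$$

**Claim 1.** $(p-\pi_i)_+\le\tau_i\le\min(p,\lambda-\pi_i)$ for all $i$.

The upper bound is clear. For $i=m$ the lower bound follows from (6). Suppose it holds for $i+1$. By (5), $\delta_i\le\kappa_i\le\lambda-\pi_i$, so $\tau_i\ge0$. Also
$$\kappa_i-\tau_{i+1}\le(\lambda-\pi_{i+1})-(p-\pi_{i+1})=\lambda-p.$$
Since $\lambda\ge p$, this gives $\delta_i\le\lambda-p$, and so $\tau_i\ge p-\pi_i$.

**Claim 2.** $S_i+\dots+S_m\ge\tau_iA_i+(p-\tau_i)E_i$ for all $i$.

For $i=m$ this holds because $E_m=0$. Let $i<m$ and write $\tau=\tau_{i+1}$. By (5) and Claim 1,
$$\lambda-\pi_{i+1}\ge\max(\tau,\kappa_i)=\tau+\delta_i,\qquad \pi_{i+1}\ge p-\tau.$$
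All the differences of $\varphi$-values in $S_i$ are nonnegative, by (7). So the inductive bound for $S_{i+1}+\dots+S_m$, plus the first two terms of $S_i$, is at least
$$pC_i'+\tau(C_i-C_i')+\delta_i(C_i-A_{i+1}).$$
We have $\tau\ge\kappa_i-\delta_i\ge0$. Adding the third term of $S_i$ therefore gives at least
$$pC_i'+(\kappa_i-\delta_i)(B_i-C_i')+\delta_i(B_i-A_{i+1}).$$
Put $u=(A_i-C_i')_+$. By (7), $B_i-C_i'\ge B_i'-C_i'\ge u$. Adding the last two terms and using $\pi(c_i)\ge\delta_i$, we get
$$S_i+\dots+S_m\ge pC_i'+(\lambda-\pi_i-\delta_i)u+\delta_i(B_i-A_{i+1}+\sigma_i).$$
The last bracket is nonnegative. If $i$ is small, it is at least $u$, by (12). In either case the sum is at least
$$pC_i'+\tau_iu\ge\tau_iA_i+(p-\tau_i)C_i'\ge\tau_iA_i+(p-\tau_i)E_i.$$

**Claim 3.** $\tau_1=p$.

Call $i$ *good* if $\tau_i=\min(p,\lambda-\pi_i)$. By (6), it suffices to show that $1$ is good. First observe that, for $i<m$,
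$$\tau_{i+1}\ge\min(p,\kappa_i)\quad\Longrightarrow\quad i\text{ is good}.\tag{14}$$
Indeed, either $\delta_i=0$, or $\tau_{i+1}=p$ and $\lambda-\pi_i-\delta_i=(\lambda-\pi_i-\kappa_i)+p\ge p$. By (5) and (14), if $i+1$ is good then so is $i$. Hence it is enough to find one good index.

A small index is good by definition. An index $i<m$ with $D_i=\emptyset$ is also good: either $\delta_i=0$, or by (5) and Claim 1,
$$\lambda-\pi_i-\delta_i\ge\pi_{i+1}+\tau_{i+1}\ge p.$$

Assume now that no index is small and that $D_1,\dots,D_{m-1}$ are all nonempty. Let $j\ge1$ be the least index such that either $j=m$ or $Q_{c_j}$ does not reach height $y_{j+1}$. The point $(x_j,y_j)$ lies in three rectangles:

- in $Q_{v_j}$, as its upper right corner;
- in $Q_{c_{j-1}}$, by minimality of $j$ or because $Q_e$ is a quadrant;
- in $Q_{c_j}$, because $j$ is not small or because $Q_a$ is a quadrant.

So $K=\{v_j,c_{j-1},c_j\}$ is a clique.

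We have $\pi(K)\le1$. This is immediate under (i). Under (ii), each $c_i$ with $1\le i<m$ has at least three inner neighbours: $v_i$, $v_{i+1}$ and a vertex of $D_i$. So no $c_i$ equals $o$, and $K$ is safe.

Combining $\pi(K)\le1$ with (5) and (6) gives the following.

- If $j=1$, then $p+\kappa_1\le\lambda-\pi_1$. Since $\delta_1\le\kappa_1$, we get $\tau_1=p$.
- If $1<j<m$, then $\kappa_{j-1}+\kappa_j\le\lambda-\pi_j$. Since $\delta_j\le\kappa_j$, we get $\tau_j\ge\min(p,\kappa_{j-1})$.
- If $j=m$, then $\kappa_{m-1}+\pi(a)\le\lambda-\pi_m$. So $\tau_m\ge\min(p,\kappa_{m-1})$.

In the last two cases $j-1$ is good, by (14). This proves Claim 3.

Claims 2 and 3 give $S_1+\dots+S_m\ge pA_1$. By (13), Proposition 5 follows, and with it Theorems 2 and 1. ∎

## 7. Consequences and scope

For triangle-free planar graphs, Theorem 1 says that the storage capacity equals the fractional matching number. For outerplanar graphs it answers the question in [1]. Statement 2 determines the whole index coding capacity region of a planar graph: it is $\{\ell\ge0:\mathrm{FCC}(G,\ell)\le1\}$. By Corollary 4 and Section 2, the formulas of Theorem 1 also hold for all intersection graphs of axis-parallel rectangles.

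The theorem concerns undirected graphs and the optimum over alphabets. For each fixed $q$ it gives $\mathrm{Cap}_q(G)\le\mathrm{CP}(G)$ and $\mathrm{Ind}_q(G)\ge\mathrm{FCC}(G)$, with equality when $q$ is a suitable power of two. We do not claim equality for every $q$.
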